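\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kword}[1]{\textbf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Stab}{\operatorname{Stab}}

\title{Labelled subordinators and the least proportion\\ of power residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how few of the integers up to $x$ can be $m$th power residues of a prime, if the prime may depend on $x$. Granville and Soundararajan showed that the least limiting proportion $\gamma_m$ is positive and at most the Dickman value $\rho(m)$, and that its logarithmic counterpart $\gamma_m'$ lies between $2^{1-m}$ and about $e^{-m/e}$. We close both gaps up to subexponential factors: $\gamma_m=((C+o(1))/(m\log m))^m$ for an explicit constant $C=2.0575\ldots$, and $\gamma_m'=e^{-m/e+o(m)}$. In particular, $\gamma_m$ is exponentially smaller than $\rho(m)$. Prime factors are modelled by the jumps of a scale-invariant subordinator, labelled by elements of a finite group. The subordinator is truncated and scaled at a level adapted to the labels, which replaces a Poisson--Dirichlet partition by a sum of independent components. These components are then combined by means of Kneser's addition theorem.
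\end{abstract}

\section{Overview and main results}
\label{sec:overview}

If a prime $\ell$ is fixed and $x$ is large, at least about one in $m$ of the integers up to $x$ is an $m$th power modulo $\ell$. If $\ell$ is much larger than $x$, the proportion can be far smaller. Heath-Brown conjectured, and Hall \cite{Hall96} proved, that for $m=2$ it nonetheless stays bounded away from zero. Granville and Soundararajan \cite{GS01} determined the best constant, $0.1715\ldots$, and showed that a positive lower bound exists for every $m$. They left open what the best constant is for $m\geq 3$, and their bounds do not determine its rate of decay. We determine that rate, for both natural and logarithmic density.

The problem concerns random partitions. On a logarithmic scale, the prime factors of a random integer form a Poisson--Dirichlet partition \cite{Billingsley,Arratia,HK}. A power residue symbol attaches to each part a label in $\ZZ/m\ZZ$, and the integer is a residue if the labels add up to zero. The parts are dependent, since their sum is fixed, and that is the main difficulty.

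To remove the dependence, we use the approach of James, Orbanz and Teh \cite{JOT} to latent feature models. They condition a subordinator on its largest jump, divide by this jump, and treat the resulting scale as a parameter that can be chosen freely. Given the scale, the jumps form a Poisson process. Given also a total mass not exceeding the scale, they form a Poisson--Kingman partition. We need only the scale-invariant case, where the last fact is due to Arratia, Barbour and Tavar\'e \cite{ABT99}. Our scales are chosen from the labels, one for each subgroup.

This section reviews what is known and states the results. Sections \ref{sec:labelled}--\ref{sec:mass} develop the components of the argument, and the appendix contains all proofs.

\subsection{Background}

Call $n$ an \kword{$m$th power residue} of a prime $\ell$ if $n\equiv b^m \pmod \ell$ for some integer $b$, and write $\mathcal{R}_m(\ell)$ for the set of such $n\in\mathbb{N}$. The constants defined in \cite{GS01} are
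\begin{equation}
\label{eq:gamma}
\gamma_m:=\liminf_{x\to\infty}\,\inf_{\ell}\,\frac1x\sum_{\substack{n\leq x\\ n\in\mathcal{R}_m(\ell)}}1
\qquad\text{and}\qquad
\gamma_m':=\liminf_{x\to\infty}\,\inf_{\ell}\,\frac1{\log x}\sum_{\substack{n\leq x\\ n\in\mathcal{R}_m(\ell)}}\frac1n\;.
\end{equation}
The \kword{Dickman function} $\rho(u)$ is the limiting proportion of integers up to $x$ that have no prime factor above $x^{1/u}$. By a result of de Bruijn \cite{deBruijn},
\begin{equation}
\label{eq:debruijn}
\rho(u)=\Bigl(\frac{e+o(1)}{u\log u}\Bigr)^u\qquad\text{as }u\to\infty\;.
\end{equation}
Theorem 2 of \cite{GS01} shows that $\gamma_2=0.1715\ldots$ and $\gamma_2'=1/2$, and that for $m\geq3$,
\begin{equation}
\label{eq:known}
0<\gamma_m\leq\rho(m)
\qquad\text{and}\qquad
2^{1-m}\leq\gamma_m'\leq\min_{b\geq0}\,e^{-b}\sum_{k\geq0}\frac{b^{km}}{(km)!}\;.
\end{equation}
The minimum on the right is $e^{-m/e+o(m)}$. We are not aware of later improvements of \eqref{eq:known}.

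The most closely related results concern sieves. Hildebrand \cite{Hildebrand} showed that sieving by a set of primes with reciprocal sum $\log u$, all of them large, leaves a proportion of at least about $\rho(u)$; see also \cite{GS04}. Granville, Koukoulopoulos and Matom\"aki \cite{GKM} relate such lower bounds to additive combinatorics. In our problem, a sieve counts those integers all of whose prime factors are residues. That does not suffice, since there may be almost none.

\subsection{Obstacles}

A lower bound that is sharp to exponential order has to address three issues:
\begin{itemize}
\item A non-zero sum of labels may take $m-1$ further parts to cancel. Each additional part reduces the probability by a factor of roughly $m$, so only $o(m/\log m)$ parts can be wasted.
\item Inserting a part changes the total mass. The change must be compensated by other parts, whose labels may depend on their sizes in an arbitrary way.
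\item Labels may be confined to different subgroups at different scales, and the ratios between these scales are not bounded in terms of $m$.
\end{itemize}

\subsection{Main results}

Define the constants $c$ and $C$ by
\begin{equation}
\label{eq:constants}
c\,e^{c}=e^{-1}\qquad\text{and}\qquad C:=e^2c=e^{1-c}\;,
\end{equation}
so that $c=0.2784\ldots$ and $C=2.0575\ldots$.

\begin{theorem}
\label{thm:natural}
As $m\to\infty$,
\[
\gamma_m=\Bigl(\frac{C+o(1)}{m\log m}\Bigr)^m=\rho(m)\,e^{-(c+o(1))m}\;.
\]
\end{theorem}

\begin{theorem}
\label{thm:log}
As $m\to\infty$,
\[
\gamma_m'=\exp\bigl(-m/e+O(m^{2/3}\log m)\bigr)\;.
\]
\end{theorem}

Thus, the first upper bound in \eqref{eq:known} is too large by an exponential factor, whereas the second has the correct rate. There is no restriction on the factorization of $m$.

The lower bounds use only multiplicativity. A function $f$ from $\mathbb{N}$ to an abelian group $G$ is \kword{completely additive} if $f(nn')=f(n)+f(n')$ for all $n,n'$. Both theorems remain true if $\mathcal{R}_m(\ell)$ in \eqref{eq:gamma} is replaced by $\{f=0\}$, and the infimum is taken over all such $f$ and all groups with $|G|\leq m$.

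The underlying probabilistic result is the following. A \kword{labelling} is a measurable family $\chi=(\chi_s)_{s>0}$ of probability measures on a finite abelian group $G$, with
\begin{equation}
\label{eq:finite}
\int_0^1\chi_s(G\setminus\{0\})\,\frac{ds}{s}<\infty\;.
\end{equation}
Let $(V_i)$ have the Poisson--Dirichlet distribution with parameter $1$. For $t>0$, give each part $tV_i$ a conditionally independent label with law $\chi_{tV_i}$, and denote by $\sigma_t$ the law of the sum of all labels. Set
\[
P_m:=\inf\,\sigma_1(0)\qquad\text{and}\qquad P_m':=\inf\int_0^1\sigma_t(0)\,dt\;,
\]
where the infima run over all abelian groups of order at most $m$ and all labellings.

\begin{theorem}
\label{thm:partitions}
As $m\to\infty$,
\[
P_m=\Bigl(\frac{C+o(1)}{m\log m}\Bigr)^m
\qquad\text{and}\qquad
P_m'=\exp\bigl(-m/e+O(m^{2/3}\log m)\bigr)\;.
\]
\end{theorem}

The constant $C$ arises from a balance. Suppose parts larger than $1/u$ have label $1$ in $\ZZ/m\ZZ$, and all others have label $0$. For $u$ slightly above $m$, the sum vanishes if there are either no large parts, or exactly $m$ of them. As $u$ increases, the first event becomes less likely and the second more likely. Their probabilities match at $u\approx m(1+c/\log m)$, and the two expressions for $C$ in \eqref{eq:constants} correspond to the two events. The main work is to show that no other labelling does better by an exponential factor.

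\begin{remark}
The results are asymptotic in $m$. They do not give the exact value of $\gamma_m$ or $\gamma_m'$ for any fixed $m\geq3$. The passage from partitions to integers uses compactness, and we do not quantify how large $x$ has to be in terms of $m$.
\end{remark}

\section{Labelled subordinators}
\label{sec:labelled}

This section relates the laws $\sigma_t$ to subordinators on the one hand, and to integers on the other. For a labelling $\chi$ and a character $\psi$ of $G$, write
\[
\Lambda(ds,g):=\chi_s(g)\,\frac{ds}{s}
\qquad\text{and}\qquad
\Lambda_\psi(ds):=\sum_{g\in G}(\psi(g)-1)\,\Lambda(ds,g)\;.
\]

\subsection{Labelled partitions}

The ordered $k$-tuples of distinct parts of $(tV_i)$ have intensity
\begin{equation}
\label{eq:watterson}
\mathbb{I}\{s_1+\dots+s_k<t\}\,\frac{ds_1\cdots ds_k}{s_1\cdots s_k}\;,
\end{equation}
see \cite{Watterson,ABT03}. By \eqref{eq:finite}, only finitely many labels $g_i$ are non-zero. Expanding the product $\prod_i(1+(\psi(g_i)-1))$ and taking expectations gives
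\begin{equation}
\label{eq:fourier}
\sum_{g\in G}\psi(g)\sigma_t(g)=\exp_*(\Lambda_\psi)([0,t])
\qquad\text{where}\qquad
\exp_*(\nu):=\sum_{k\geq0}\frac{\nu^{*k}}{k!}\;.
\end{equation}
The series converges absolutely, and shows that $\sigma_t$ is continuous in $t>0$. The functions \eqref{eq:fourier} are the solutions of the integral equation by which mean values of multiplicative functions are described in \cite{GS01}.

\subsection{Scaling and conditioning}

Let $\Pi_a$ be a Poisson process with intensity $\Lambda$ on $(0,a]\times G$. We refer to the first coordinates of its points as \kword{jumps}, and write $T_a$ for the sum of the jumps and $Z_a$ for the sum of the labels. Dividing the jumps by $a$ yields a process of the same type on $(0,1]$, with labelling $(\chi_{as})$.

We use the following fact, see \cite[Theorem 3.1]{ABT99} and \cite[Sections 3.1 and 4.3]{JOT}. The total mass of a Poisson process with intensity $ds/s$ on $(0,1]$ has a density that is constant on $(0,1]$. Given that the total mass is $t\leq1$, the ranked points are distributed as $(tV_i)$. It yields a lower bound on $\sigma_t$ for each choice of scale:

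\begin{lemma}
\label{lem:scale}
For every $a>0$ and $z\in G$, as measures on $(0,\infty)$,
\[
\sigma_t(z)\,dt\;\geq\;a\,\PP(T_a\in dt,\,Z_a=z)\;.
\]
\end{lemma}

The advantage of the right-hand side is that $\Pi_a$ can be split into independent components.

\subsection{Integers}

\begin{proposition}
\label{prop:transfer}
Fix $m\geq2$. As $x\to\infty$, uniformly over abelian groups $G$ with $|G|\leq m$ and completely additive $f:\mathbb{N}\to G$,
\[
\frac1x\sum_{\substack{n\leq x\\ f(n)=0}}1\;\geq\;\frac{P_m}{m}-o(1)
\qquad\text{and}\qquad
\frac1{\log x}\sum_{\substack{n\leq x\\ f(n)=0}}\frac1n\;\geq\;\frac{P_m'}{m}-o(1)\;.
\]
In particular, $\gamma_m\geq P_m/m$ and $\gamma_m'\geq P_m'/m$.
\end{proposition}

This is a version of the reduction in \cite{GS01}, and we include a proof for completeness. In the opposite direction, a special case suffices. For $0<s_0<s_1\leq1$, the \kword{interval labelling} on $\ZZ/m\ZZ$ has $\chi_s=\delta_1$ for $s\in(s_0,s_1]$, and $\chi_s=\delta_0$ otherwise.

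\begin{proposition}
\label{prop:realize}
For every interval labelling, $\gamma_m\leq\sigma_1(0)$ and $\gamma_m'\leq\int_0^1\sigma_t(0)\,dt$.
\end{proposition}

\subsection{Examples}

Two interval labellings provide all upper bounds. The second is the example behind the last inequality in \eqref{eq:known}.

\begin{proposition}[Labels on the large parts]
\label{prop:large}
Let $u=m(1+c/\log m)$. The interval labelling for $(1/u,1]$ satisfies
\[
\sigma_1(0)\leq\Bigl(\frac{C+o(1)}{m\log m}\Bigr)^m\;.
\]
\end{proposition}

\begin{proposition}[Labels on small parts]
\label{prop:small}
If $\varepsilon$ is sufficiently small, the interval labelling for $(\varepsilon e^{-m/e},\varepsilon]$ satisfies $\int_0^1\sigma_t(0)\,dt\leq3e^{-m/e}$.
\end{proposition}

\section{Superposition and sumsets}
\label{sec:sumsets}

Our strategy is to add independent components one at a time, and to keep track of a set $S\subset G$ of label sums that can all be produced with a common distribution of total mass. Each component enlarges $S$. Labels in the \kword{stabilizer}
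\[
\Stab(S):=\{g\in G\mid S+g=S\}
\]
need not be controlled, since they map $S$ to itself.

\subsection{Extensions}

Let $H$ be a subgroup of $G$ and $N\in\mathbb{N}$. We call $A\subset G$ an \kword{$N$-extension} of $H$ if it is the preimage of a $k$-fold sumset $B+\dots+B$, where
\[
0\in B\subset G/H\qquad\text{and}\qquad k(|B|-1)=N\;.
\]
An \kword{$N$-chain} of length $r$ is a sequence of sets $S_0=\{0\}$ and $S_i=S_{i-1}+A_i$, for $1\leq i\leq r$, where $A_i$ is an $N$-extension of $H_i:=\Stab(S_{i-1})$. We also write $H_{r+1}:=\Stab(S_r)$. The first part of the next lemma is a standard use of Kneser's theorem.

\begin{lemma}
\label{lem:chain}
Consider an $N$-chain of length $r$ in a group of order at most $m$.
\begin{enumerate}
\item $H_1\subset\dots\subset H_{r+1}\subset S_r$, and $r\leq m/N+\log_2m$.
\item Let $(X_i,Y_i)$, for $i\leq r$, be independent random elements of $\mathbb{R}_+\times G$, and $\omega_i$ measures on $\mathbb{R}_+$. If $\PP(X_i\in\cdot\,,\,Y_i\in z+H_i)\geq\omega_i$ for all $i$ and all $z\in A_i$, then
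\[
\PP\Bigl(\sum_{i\leq r}X_i\in\cdot\,,\;\sum_{i\leq r}Y_i=z\Bigr)\;\geq\;\omega_1*\dots*\omega_r
\qquad\text{for all }z\in S_r\;.
\]
\end{enumerate}
\end{lemma}

\subsection{The logarithmic case}

If the total mass is ignored, Lemma \ref{lem:chain} bounds the return probability of a continuous-time random walk, uniformly in time and in the step distribution.

\begin{proposition}
\label{prop:compound}
If $Z$ has a compound Poisson distribution on an abelian group of order at most $m$, where $m\geq 2$, then
\[
\PP(Z=0)\geq\exp\bigl(-m/e-O(m^{2/3}\log m)\bigr)\;,
\]
with an absolute implied constant.
\end{proposition}

For logarithmic density, the total mass only has to be at most $1$. At scale $a=1/m$, this constraint fails with negligible probability, and Lemma \ref{lem:scale} yields:

\begin{corollary}
\label{cor:log}
$P_m'\geq\exp\bigl(-m/e-O(m^{2/3}\log m)\bigr)$.
\end{corollary}

\section{Prescribing the total mass}
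\label{sec:mass}

For natural density, the total mass must equal $1$. Throughout this section and its proofs, $m$ is sufficiently large, $|G|\leq m$, and
\begin{equation}
\label{eq:parameters}
\begin{gathered}
\lambda:=\log m\;,\qquad \beta:=\lambda^{-1/2}\;,\qquad N:=2\lceil\lambda^6\rceil\;,\qquad D:=N^{2/3}\;,\\
R:=\lceil m/N\rceil+\lceil2\lambda\rceil+1\;,\qquad\theta:=1/R\;.
\end{gathered}
\end{equation}
We will use at most $R$ components of intensity $\theta\Lambda$. Each has roughly $N$ large jumps or fewer, and $D$ is a tolerance for their sum. Note that
\begin{equation}
\label{eq:orders}
\theta=(1+o(1))\frac Nm\;,\qquad N=o(D^2)\;,\qquad\lambda D=o(N)\;,\qquad\lambda R=o(m)\;.
\end{equation}
All error terms are uniform in the group, the labelling, and every other variable besides $m$.

\subsection{Filling}

We first consider jumps whose labels need not be controlled. They are used to make up a prescribed amount of mass.

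\begin{lemma}
\label{lem:fill}
Let $h:(0,1]\to[0,1]$ be measurable with $\int_0^1(1-h(s))\,ds/s\leq\beta$, and set
\[
\eta:=\exp\Bigl(-\int_{1/2}^1(1-h(s))\,\frac{ds}{s}\Bigr)\;.
\]
Let $T$ be the total mass of a Poisson process with intensity $\theta h(s)\,ds/s$ on $(0,1]$. Then, for an absolute constant $K$,
\begin{align}
\PP(T\in dt)&\geq m^{-Kt}\,dt&&\text{on }[6,m]\;,\label{eq:crude}\\
\PP(T\in dt)&\geq e^{-o(N)}\Bigl(\frac{e}{m\lambda}\Bigr)^{t/\eta}dt&&\text{on }[2D,N+5D]\;.\label{eq:sharp}
\end{align}
\end{lemma}

The bound \eqref{eq:sharp} is what one would obtain if the missing jumps were exactly those in $(\eta,1]$. It parallels Hildebrand's result \cite{Hildebrand} that a sieve is most effective when it removes the largest primes.

\subsection{The scale of a subgroup}

For a subgroup $H$, define
\[
M_H(a):=\int_0^a\chi_s(G\setminus H)\,\frac{ds}{s}
\qquad\text{and}\qquad
a(H):=\max\{a\in(0,1]\mid M_H(a)\leq\beta\}\;.
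\]
By \eqref{eq:finite}, $M_H$ is continuous and tends to $0$ at the origin. The \kword{scale} $a(H)$ is hence well-defined, and it is non-decreasing in $H$. If $a(H)<1$, then $M_H(a(H))=\beta$. Below this scale, there are enough labels in $H$ for filling, and enough labels outside $H$ to produce an extension:

\begin{proposition}
\label{prop:block}
There are numbers $w=w_m\in(0,1)$ of the form
\[
w=\Bigl(\frac{C-o(1)}{m\lambda}\Bigr)^N
\]
with the following property. Suppose $a:=a(H)<1$, and let $(X,Y)$ be the total mass and label sum of a Poisson process with intensity $\theta\Lambda$ on $(0,a]\times G$. Then there are an $N$-extension $A$ of $H$ and a closed interval $I\subset[0,2Na]$ of length $a$ such that
\[
\PP(X\in\cdot\,,\,Y\in z+H)\;\geq\;w\cdot\mathrm{Uniform}(I)\qquad\text{for all }z\in A\;.
\]
\end{proposition}

It is essential that $I$ does not depend on $z$. In the critical case, $A$ is the preimage of a progression $\{0,g,\dots,Ng\}$. The element $jg$ is then produced by $j$ jumps with label $g$, each of which contributes a factor $e^2c/(m\lambda)$. The mass of the $N-j$ omitted jumps is filled in, which contributes a factor $e^{1-c}/(m\lambda)$ for each. By \eqref{eq:constants}, the two factors agree.

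We now apply Proposition \ref{prop:block} along a chain, until the mass still missing is at most $R$ times the current scale, and fill the remainder. That gives the last bound we need.

\begin{proposition}
\label{prop:lower}
$P_m\geq\bigl((C-o(1))/(m\log m)\bigr)^m$.
\end{proposition}

\appendix
\section*{Proofs}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\setcounter{theorem}{0}

The upper bounds in Theorem \ref{thm:partitions} are Propositions \ref{prop:large} and \ref{prop:small}, and the lower bounds are Proposition \ref{prop:lower} and Corollary \ref{cor:log}. Propositions \ref{prop:transfer} and \ref{prop:realize} carry these bounds over to $\gamma_m$ and $\gamma_m'$, where the factor $1/m$ is absorbed by the error terms. Together with \eqref{eq:debruijn}, that proves Theorems \ref{thm:natural} and \ref{thm:log}. It remains to prove the results of Sections \ref{sec:labelled}--\ref{sec:mass}.

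\subsection{Proofs for Section \ref{sec:labelled}}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
Let $b>a$. A probability density that is constant on $(0,1]$ is at most $1$ there. After scaling by $b$, the fact quoted before the lemma hence gives
\[
\PP(T_b\in dt,\,Z_b=z)\leq b^{-1}\sigma_t(z)\,dt\qquad\text{on }(0,b]\;.
\]
Realize $\Pi_a$ as the restriction of $\Pi_b$. The event that $\Pi_b$ has no jump in $(a,b]$ has probability $a/b$ and is independent of $\Pi_a$. On this event, $(T_b,Z_b)=(T_a,Z_a)$. The left-hand side above is therefore at least $(a/b)\,\PP(T_a\in dt,\,Z_a=z)$. Since $b$ is arbitrary, the claim follows.
\end{proof}

For a completely additive $f:\mathbb{N}\to G$ and $x>1$, define a measure on $[0,\infty)\times G$ by
\[
\Gamma^{f,x}:=\sum_{\substack{p\leq x\\ f(p)\neq0}}\;\sum_{j\geq1}\frac1{jp^j}\,\delta_{(j\log p/\log x,\;jf(p))}\;,
\]
where $p$ runs over primes. For any finite measure $\Gamma$ on this space, let $\overline\Gamma$ be its first marginal, and define $\Gamma_\psi$ in the same way as $\Lambda_\psi$.

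\begin{lemma}
\label{lem:limit}
Consider a sequence of pairs $(f,x)$ with $x\to\infty$, along which $\sum_{p\leq x,\,f(p)\neq0}1/p$ is bounded. Along a subsequence, $\Gamma^{f,x}$ converges weakly to a finite measure $\Gamma$ on $[0,1]\times G$, with $\overline\Gamma(ds)\leq ds/s$ on $(0,1]$. Along that subsequence, for each character $\psi$,
\[
\frac1x\sum_{n\leq x}\psi(f(n))\to\exp_*(\Gamma_\psi)([0,1])\;,
\qquad
\frac1{\log x}\sum_{n\leq x}\frac{\psi(f(n))}{n}\to\int_0^1\exp_*(\Gamma_\psi)([0,t])\,dt\;.
\]
\end{lemma}

\begin{proof}
The total masses are bounded. For each $\varepsilon>0$, the terms with $j\geq2$ and $p^j>x^\varepsilon$ have vanishing mass. The sequence is hence tight, and the bound on $\overline\Gamma$ follows from Mertens' theorem.

We may assume $f(p)=0$ for $p>x$. Write $\psi(f(n))=\sum_{d\mid n}k(d)$. The Dirichlet series of $k$ is $\prod_{p\leq x}(1-p^{-z})/(1-\psi(f(p))p^{-z})$. Expanding its logarithm shows
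\[
\sum_d\frac{k(d)}{d}\,\delta_{\log d/\log x}=\exp_*(\Gamma^{f,x}_\psi)\;.
\]
These measures converge weakly to $\exp_*(\Gamma_\psi)$. Their variations are dominated by the measures $\exp_*(2\overline{\Gamma^{f,x}})$, which converge weakly to $\exp_*(2\overline\Gamma)$, and this limit has no atom in $(0,\infty)$. The two means in the lemma are the integrals, against $\exp_*(\Gamma^{f,x}_\psi)$, of
\[
s\mapsto x^{s-1}\lfloor x^{1-s}\rfloor
\qquad\text{and}\qquad
s\mapsto\frac1{\log x}\sum_{l\leq x^{1-s}}\frac1l\;.
\]
The first function is bounded by $1$, and converges to $\mathbb{I}\{s\leq1\}$ uniformly outside each neighborhood of $1$. The second converges uniformly to $\max(1-s,0)$. Both limits follow.
\end{proof}

The next proof uses the following case of a theorem of Hall \cite{Hall95}. For each $d\geq2$, there is a $\kappa_d>0$ such that every completely multiplicative function $F$ with values in the $d$th roots of unity satisfies
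\begin{equation}
\label{eq:hall}
\frac1x\sum_{n\leq x}F(n)=O_d\Bigl(\exp\Bigl(-\kappa_d\sum_{p\leq x}\frac{1-\operatorname{Re}F(p)}{p}\Bigr)\Bigr)\;.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
It suffices to show that each sequence of triples $(G,f,x)$ with $x\to\infty$ has a subsequence along which the bounds hold. We may assume that $G$ is fixed, and that $\sum_{p\leq x,\,f(p)=g}1/p$ converges in $[0,\infty]$ for each $g$. Let $H$ be the subgroup generated by those $g$ for which the limit is infinite.

If $\psi$ is non-trivial on $H$, then \eqref{eq:hall} and Mertens' theorem show that the mean of $\psi\circ f$ up to $y$ tends to $0$, uniformly in $y\in[x^\varepsilon,x]$, for each $\varepsilon>0$. By partial summation, the logarithmic mean up to $x$ also tends to $0$. By orthogonality of characters, either density of $\{f=0\}$ is therefore $1/|H|$ times that of $\{f\in H\}$, up to $o(1)$. At the expense of a factor of at most $m$, we can hence replace $G$ by $G/H$, and assume Lemma \ref{lem:limit} applies.

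The limit $\Gamma$ may have mass $b:=\overline\Gamma(\{0\})>0$ at the origin. For $\varepsilon\in(0,1)$, define $\Gamma^\varepsilon$ as the restriction of $\Gamma$ to $(\varepsilon,1]\times G$ plus, if $b>0$, the measure
\[
\mathbb{I}\{\varepsilon e^{-b}<s\leq\varepsilon\}\,\frac{ds}{s}\,\frac{\Gamma(\{(0,g)\})}{b}\;.
\]
Then $\overline{\Gamma^\varepsilon}(ds)\leq ds/s$. Assigning the label $0$ to the remaining intensity defines a labelling with $\Lambda_\psi=\Gamma^\varepsilon_\psi$. As $\varepsilon\to0$, the measures $\Gamma^\varepsilon$ converge weakly to $\Gamma$. As in the previous proof, it follows that
\[
\exp_*(\Gamma^\varepsilon_\psi)([0,t])\to\exp_*(\Gamma_\psi)([0,t])\qquad\text{for all }t>0\;.
\]
Average over $\psi$, and use \eqref{eq:fourier} and bounded convergence. The two limiting densities of $\{f=0\}$ are then limits of values of $\sigma_1(0)$ and of $\int_0^1\sigma_t(0)\,dt$. They are hence at least $P_m$ and $P_m'$, respectively.

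Finally, for a prime $\ell$, let $G:=\mathbb{F}_\ell^\times/(\mathbb{F}_\ell^\times)^m$, which has order at most $m$. Let $f(p)$ be the class of $p$ for $p\neq\ell$, and $f(\ell):=0$. Since multiples of $\ell$ are residues, $\{f=0\}\subset\mathcal{R}_m(\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
Let $f(p):=1\in\ZZ/m\ZZ$ for $x^{s_0}<p\leq x^{s_1}$, and $f(p):=0$ otherwise. By Mertens' theorem, Lemma \ref{lem:limit} and \eqref{eq:fourier}, the two densities of $\{f=0\}$ converge to $\sigma_1(0)$ and $\int_0^1\sigma_t(0)\,dt$.

It remains to realize $f$ by a prime, which is a classical argument. Suppose $x^{s_0}>m$. Let $\zeta$ be a primitive $m$th root of unity, and $F$ the field generated by $\zeta$ and the roots $p^{1/m}$ for $p\leq x$. A prime $p$ with $f(p)=1$ is unramified in the field generated by $\zeta$ and the other roots, so $X^m-p$ is irreducible over that field by Eisenstein's criterion. Hence, $F$ has an automorphism that fixes $\zeta$ and multiplies each $p^{1/m}$ by $\zeta^{f(p)}$. By Chebotarev's density theorem, this is the Frobenius element of a prime ideal $\mathfrak{L}$ above some prime $\ell>x$. Then $\ell\equiv1\pmod m$, and $p^{(\ell-1)/m}\equiv\zeta^{f(p)}\pmod{\mathfrak{L}}$ for all $p\leq x$. An integer $n\leq x$ is thus in $\mathcal{R}_m(\ell)$ if and only if $f(n)=0$.
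\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $J$ be the number of parts $V_i>1/u$. Since $J<u<2m$, we have $\sigma_1(0)=\PP(J=0)+\PP(J=m)$. The first term is $\rho(u)$, see \cite{Billingsley,ABT03}. Since $u\log u=m\log m+cm+o(m)$ and $u\log\log u=m\log\log m+o(m)$, \eqref{eq:debruijn} gives
\[
\PP(J=0)=\Bigl(\frac{e^{1-c}+o(1)}{m\log m}\Bigr)^m\;.
\]
For the second term, apply \eqref{eq:watterson} with $t=u$:
\[
\PP(J=m)\leq\EE\binom Jm
=\frac1{m!}\int_{\substack{s_1,\dots,s_m>1\\ s_1+\dots+s_m<u}}\frac{ds_1\cdots ds_m}{s_1\cdots s_m}
\leq\frac{(u-m)^m}{(m!)^2}\leq\Bigl(\frac{e^2c}{m\log m}\Bigr)^m\;.
\]
The claim follows from \eqref{eq:constants}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
By \eqref{eq:fourier}, as $\varepsilon\to0$, each $\sigma_t$ converges to the law of a Poisson variable with mean $m/e$, reduced modulo $m$. Since $(km)!\geq(km/e)^{km}$, the mass of this law at $0$ is at most $e^{-m/e}(1+\sum_{k\geq1}k^{-km})<3e^{-m/e}$.
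\end{proof}

\subsection{Proofs for Section \ref{sec:sumsets}}

We use Kneser's theorem in the following form \cite{Kneser}, \cite[Theorem 5.5]{TaoVu}: If $S$ and $B$ are non-empty subsets of a finite abelian group, and $S+B$ has trivial stabilizer, then $|S+B|\geq|S|+|B|-1$.

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Adding a set can only enlarge the stabilizer, so the groups $H_i$ increase. Since $0\in S_r$, we have $H_{r+1}\subset S_r$. The inclusion $H_i\subset H_{i+1}$ is strict for at most $\log_2m$ indices. Suppose instead that $H_{i+1}=H_i$, and let $B$ and $k$ be the data defining $A_i$. In $G/H_i$, the image of $S_i$ arises from that of $S_{i-1}$ by $k$ successive additions of $B$. The last of these sums has trivial stabilizer, and hence so do all of them. By Kneser's theorem, each addition increases the size by at least $|B|-1$, so $|S_i|\geq|S_{i-1}|+N$. That can happen at most $m/N$ times, which proves (1).

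We prove (2) by induction on $r$. For $r=0$, both sides equal $\delta_0$. For $r\geq1$, write $z=z'+z''$ with $z'\in S_{r-1}$ and $z''\in A_r$. On the event $Y_r\in z''+H_r$, we have $z-Y_r\in z'+H_r\subset S_{r-1}$. Condition on $(X_r,Y_r)$, and apply the induction hypothesis to $z-Y_r$. The measure in question is then at least
\[
\omega_1*\dots*\omega_{r-1}*\PP(X_r\in\cdot\,,\,Y_r\in z''+H_r)\;\geq\;\omega_1*\dots*\omega_r\;.\qedhere
\]
\end{proof}

We repeatedly use Stirling's bound in the form
\begin{equation}
\label{eq:stirling}
j!\leq e\sqrt j\,(j/e)^j\qquad\text{for }j\geq1\;.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:compound}]
In this proof, let $N:=\lceil m^{1/3}\rceil$. We construct an $N$-chain, and at each step remove a portion of the L\'evy measure of $Z$. The portion removed at step $i$ defines a compound Poisson variable $Y_i$.

Suppose $S_{i-1}$ has been constructed, and let $\nu$ be the part of the L\'evy measure not yet removed. Stop if $\nu(G\setminus H_i)\leq N^2+1$. Otherwise, consider the masses of the non-zero cosets of $H_i$. Those smaller than $1/m$ add up to at most $1$, so one of two cases applies:
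\begin{itemize}
\item There are $N$ distinct non-zero cosets $g_1,\dots,g_N$ of mass at least $1/m$. Remove mass $1/m$ from each, and let $A_i$ be the preimage of $\{0,g_1,\dots,g_N\}$. Each of these cosets contains $Y_i$ with probability at least $e^{-1}/m$.
\item Some non-zero coset $g$ has mass at least $N$. Remove mass $N/e$ from it, and let $A_i$ be the preimage of the $N$-fold sumset of $\{0,g\}$. For $0\leq j\leq N$, \eqref{eq:stirling} shows that the coset $jg$ contains $Y_i$ with probability at least
\[
e^{-N/e}\,\frac{(N/e)^j}{j!}\geq\frac{e^{-N/e-1}}{\sqrt N}\;.
\]
\end{itemize}
In either case, Lemma \ref{lem:chain}(2) applies with $X_i=0$ and $\omega_i=m^{-1}e^{-N/e-1}\delta_0$. The construction stops after $r\leq m/N+\log_2m$ steps. We can then write $Z$ as an independent sum $Y_1+\dots+Y_r+Y'$, where $Y'\in H_{r+1}$ with probability at least $e^{-N^2-1}$. On that event, $-Y'\in S_r$. Hence,
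\[
-\log\PP(Z=0)\leq\Bigl(\frac mN+\log_2m\Bigr)\Bigl(\frac Ne+1+\log m\Bigr)+N^2+1=\frac me+O(m^{2/3}\log m)\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Let $a=1/m$. By \eqref{eq:finite}, $Z_a$ is compound Poisson. Moreover,
\[
\PP(T_a>1)\leq e^{-m}\,\EE[e^{mT_a}]=\exp\Bigl(-m+\int_0^1\frac{e^s-1}{s}\,ds\Bigr)\leq e^{2-m}\;.
\]
Lemma \ref{lem:scale} hence gives $\int_0^1\sigma_t(0)\,dt\geq m^{-1}(\PP(Z_a=0)-e^{2-m})$. Now apply Proposition \ref{prop:compound}.
\end{proof}

\subsection{Proofs for Section \ref{sec:mass}}

The parameters are again those in \eqref{eq:parameters}. The sharp constants in both Lemma \ref{lem:fill} and Proposition \ref{prop:block} come from the following change of measure.

\begin{lemma}
\label{lem:tilt}
Let $\mu$ be a measure on $(0,1]$ of mass at most $1$. Suppose $\mu$ dominates the image of Lebesgue measure under a map $q:(0,b]\to(0,1]$, where $b\geq\beta/4$. Let $\xi\geq\lambda$, let $U$ have density proportional to $e^{-\xi v}$ on $(0,b]$, and set $\bar q:=\EE[q(U)]$. Then for each integer $0\leq j\leq(1+2\beta)N$, the probability that a Poisson process with intensity $\theta\mu$ has exactly $j$ points, with sum in $[j\bar q-D,\,j\bar q+D]$, is at least
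\[
e^{-o(N)}\Bigl(\frac{e^2}{m\xi}\Bigr)^j\;.
\]
\end{lemma}

\begin{proof}
The case $j=0$ is immediate. For $j\geq1$, the probability is at least $e^{-1}\theta^j/j!$ times the Lebesgue measure of
\[
E:=\Bigl\{v\in(0,b]^j\;\Big|\;\bigl|\textstyle\sum_iq(v_i)-j\bar q\bigr|\leq D\Bigr\}\;.
\]
Since $\xi b\geq\lambda^{1/2}/4\to\infty$, the density of $U$ is $(1+o(1))\,\xi e^{-\xi v}$. The variable $\xi U$ has mean $1-o(1)$ and variance at most $2$. Let $U_1,\dots,U_j$ be independent copies of $U$. By Chebyshev's inequality and $N=o(D^2)$, there is probability at least $1/2$ that both
\[
(U_1,\dots,U_j)\in E\qquad\text{and}\qquad\xi\textstyle\sum_iU_i\geq j\,\EE[\xi U]-D=j-o(N)\;.
\]
Where the second condition holds, the joint density is at most $(\xi/e)^je^{o(N)}$. The measure of $E$ is therefore at least $(e/\xi)^je^{-o(N)}$. Finally, $\theta m/j\geq1-o(1)$ by \eqref{eq:orders}, so \eqref{eq:stirling} gives $\theta^j/j!\geq(e/m)^je^{-o(N)}$.
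\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fill}]
Write $T=T'+T''$, where $T'$ is the sum of the jumps in $(0,1/2]$. We first prove \eqref{eq:crude} for $T'$. Let $h_1$ be the restriction of $h$ to $(1/4,1/2]$. Since $\int_{1/4}^{1/2}(1-h)\,ds\leq\beta/2$,
\[
h_1*h_1\geq\tfrac18-\beta\geq\tfrac1{16}\qquad\text{on }[\tfrac58,\tfrac78]\;.
\]
For $y\in[5,m]$, choose an integer $k$ with $|y-3k/4|\leq3/8$. Then $6\leq k\leq2y$ and $|y/k-3/4|\leq1/16$. If $k$ numbers add up to $y$, and the first $k-1$ are within $1/(16k)$ of $y/k$, then all of them lie in $[5/8,7/8]$. Hence, $h_1^{*2k}(y)\geq16^{-k}(8k)^{1-k}$. Configurations of exactly $2k$ jumps in $(1/4,1/2]$ thus contribute at least
\[
e^{-1}\,\frac{\theta^{2k}}{(2k)!}\,16^{-k}(8k)^{1-k}\geq m^{-O(y)}
\]
to the density at $y$ of the sum of jumps in that range, where we have used $\theta\geq1/m$. By Markov's inequality, the jumps in $(0,1/4]$ have sum at most $1$ with probability at least $3/4$. That proves \eqref{eq:crude} for $T'$. Since $\PP(T''=0)\geq1/2$, it also holds for $T$, after increasing $K$.

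For \eqref{eq:sharp}, let $\mu(ds):=h(s)\,ds/s$ on $(1/2,1]$. Its mass lies in $[1/2,1]$. For $v\in(0,1/2]$, let $q(v)$ be the largest point with $\mu([q(v),1])=v$. Then $\mu$ dominates the image of Lebesgue measure under $q$, and
\[
\log\frac1{q(v)}=v+\int_{q(v)}^1(1-h(s))\,\frac{ds}{s}\leq v+\log\frac1\eta\;.
\]
Hence, $q(v)\geq\eta(1-v)$. With $\xi:=\lambda$ in Lemma \ref{lem:tilt}, we have $\EE[U]\leq1/\lambda$, and so $\bar q\geq\eta(1-1/\lambda)$. Given $t\in[2D,N+5D]$, choose $j:=\lfloor(t-2D)/\bar q\rfloor$. Since $\eta\geq e^{-\beta}$,
\[
j\leq\frac{t}{\eta(1-1/\lambda)}\leq(1+2\beta)N\;.
\]
On the event in Lemma \ref{lem:tilt}, $t-T''$ lies in $[D,3D+1]$. On this interval, the law of $T'$ dominates $m^{-K(3D+1)}=e^{-o(N)}$ times Lebesgue measure. Convolving, we obtain
\[
\PP(T\in dt)\geq e^{-o(N)}\Bigl(\frac{e^2}{m\lambda}\Bigr)^{t/(\eta(1-1/\lambda))}dt\;.
\]
That is \eqref{eq:sharp}, since $(\lambda+\log\lambda-2)/(1-1/\lambda)=\lambda+\log\lambda-1+o(1)$.
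\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Divide all jumps by $a$. We may then assume that $a=1$ and $M_H(1)=\beta$. Call a jump \emph{marked} if its label is not in $H$. Marked and unmarked jumps form independent processes. The class of $Y$ in $G/H$ depends only on the marked jumps, and Lemma \ref{lem:fill} applies to the unmarked ones, with $h(s):=\chi_s(H)$. Let $\eta$ be defined as in that lemma.

At least one of the intervals $(0,1/2]$ and $(1/2,1]$ contributes $\beta/2$ or more to $M_H(1)$. Denote it by $W=(s_*-1/2,s_*]$. For each non-zero class $g\in G/H$, let
\[
\mu_g(ds):=\mathbb{I}\{s\in W\}\,\chi_s(g)\,\frac{ds}{s}\;,
\]
and call $\mu_g(W)$ the weight of $g$. We distinguish two cases.

\smallskip
\emph{Case 1: Several classes contribute.} Suppose there are $d$ distinct non-zero classes $g_1,\dots,g_d$ of weight at least $\varepsilon$, where either
\[
(d,\varepsilon)=(N,m^{-2})\qquad\text{or}\qquad(d,\varepsilon)=(2,N^{-2})\;.
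\]
Set $k:=N/d$, let $A$ be the preimage of the $k$-fold sumset of $\{0,g_1,\dots,g_d\}$, and let
\[
I:=[ks_*+2D,\;ks_*+2D+1]\;.
\]
The class of any $z\in A$ is a sum of $j\leq k$ of the $g_i$, with repetitions allowed. The probability that there are exactly $j$ marked jumps, all in $W$ and with precisely these classes, is at least
\[
e^{-1}\,\frac{(\theta\varepsilon)^j}{j!}\geq e^{-1}\Bigl(\frac{\varepsilon}{2m}\Bigr)^j\;.
\]
The sum of these jumps lies in $[j(s_*-1/2),\,js_*]$. To reach a total of $t\in I$, the unmarked jumps must therefore supply a mass between $2D$ and $k-j/2+2D+1$. By \eqref{eq:sharp} and $\lambda D=o(N)$,
\[
\PP(X\in dt,\,Y\in z+H)\geq e^{-o(N)}\Bigl(\frac{\varepsilon}{2m}\Bigr)^jm^{-(1+o(1))(k-j/2)}\,dt\qquad\text{on }I\;.
\]
If $d=N$, then $k=1$, and the coefficient is $e^{-o(N)}$. If $d=2$, then $\varepsilon=m^{-o(1)}$ and $k+j/2\leq3N/4$, so the coefficient is at least $m^{-(3/4+o(1))N}$. Both bounds exceed $(C/(m\lambda))^N$.

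\smallskip
\emph{Case 2: One class dominates.} If Case 1 does not apply, let $g$ be a class of maximal weight. All other non-zero classes have weight below $N^{-2}$, and fewer than $N$ of them have weight $m^{-2}$ or more. Their total weight is hence at most $1/N+1/m\leq2/N$. In particular, $g$ has weight at least $b:=\beta/4$. For $v\in(0,b]$, let $q(v)$ be the smallest point with $\mu_g((0,q(v)])=v$. Then $\mu_g$ dominates the image of Lebesgue measure under $q$. We claim that
\begin{equation}
\label{eq:quantile}
q(v)\leq\eta\,e^{v+2/N}\;.
\end{equation}
If $W=(0,1/2]$, this holds because $\eta\geq e^{-\beta}\geq1/2$. If $W=(1/2,1]$, split the integral defining $\eta$ at $q(v)$. The lower part is at most $v+2/N$, and the upper part at most $\log(1/q(v))$. Thus, $\log(1/\eta)\leq v+2/N+\log(1/q(v))$, which is \eqref{eq:quantile}.

Apply Lemma \ref{lem:tilt} to $\mu_g$, with $\xi:=\lambda/c$. Since $\EE[e^U]\leq(1-1/\xi)^{-1}$, \eqref{eq:quantile} implies
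\begin{equation}
\label{eq:mean}
\frac{\bar q}{\eta}\leq1+\frac{c+o(1)}{\lambda}\;.
\end{equation}
Let $A$ be the preimage of the $N$-fold sumset of $\{0,g\}$, and let
\[
I:=[N\bar q+3D,\;N\bar q+3D+1]\;.
\]
The class of any $z\in A$ is $jg$ for some $0\leq j\leq N$. By Lemma \ref{lem:tilt}, with probability at least
\[
e^{-o(N)}\Bigl(\frac{e^2c}{m\lambda}\Bigr)^j\;,
\]
there are exactly $j$ jumps of class $g$ in $W$, and their sum is within $D$ of $j\bar q$. Independently, with probability at least $e^{-1}$, there are no other marked jumps. To reach a total of $t\in I$, the unmarked jumps must then supply a mass in
\[
[(N-j)\bar q+2D,\;(N-j)\bar q+4D+1]\subset[2D,N+5D]\;.
\]
By \eqref{eq:sharp} and \eqref{eq:mean}, the density of their sum on this interval is at least
\[
e^{-o(N)}\Bigl(\frac{e}{m\lambda}\Bigr)^{(N-j)(1+(c+o(1))/\lambda)}=e^{-o(N)}\Bigl(\frac{e^{1-c}}{m\lambda}\Bigr)^{N-j}\;.
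\]
Since $e^2c=e^{1-c}=C$, the product of these bounds is $e^{-o(N)}(C/(m\lambda))^N$ for every $j$.

\smallskip
In both cases, $A$ is an $N$-extension of $H$, and $I$ is an interval of length $1$ in $[0,2N]$. Undoing the scaling completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix a group and a labelling. We construct an $N$-chain, along with numbers $L_i$ that record the mass still missing. Start with $S_0=\{0\}$ and $L_0=1$. Given $S_{i-1}$ and $L_{i-1}$, let $a_i:=a(H_i)$, and stop if $L_{i-1}\leq Ra_i$. Otherwise, $a_i<1$, and Proposition \ref{prop:block} provides an $N$-extension $A_i$ of $H_i$ and an interval $I_i$. Set
\[
S_i:=S_{i-1}+A_i\qquad\text{and}\qquad L_i:=L_{i-1}-\max I_i\;.
\]
Then $L_i>(R-2N)a_i\geq Ra_i/2$. By Lemma \ref{lem:chain}(1), the scales $a_i$ are non-decreasing, and the construction stops with a chain of length $r\leq R-1$. Define
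\[
H:=H_{r+1}\qquad\text{and}\qquad a:=\min\{a_{r+1},\,2L_r/R\}\;.
\]
By construction,
\begin{equation}
\label{eq:final:scale}
a_i\leq a\;\text{ for all }i\leq r\;,\qquad M_H(a)\leq\beta\;,\qquad Ra/2\leq L_r\leq Ra\;.
\end{equation}

Since $(r+1)\theta\leq1$, we can write $\Pi_a$ as a superposition of the following independent Poisson processes.
\begin{enumerate}
\item For each $i\leq r$, a process with intensity $\theta\Lambda$ on $(0,a_i]\times G$. Let $(X,Y)$ be the total mass and label sum of these $r$ processes together. By Proposition \ref{prop:block} and Lemma \ref{lem:chain},
\begin{equation}
\label{eq:overlap}
\PP(X\in\cdot\,,\,Y=z)\geq w^r\,\omega\qquad\text{for all }z\in H\;,
\end{equation}
where $\omega$ is the convolution of the uniform laws on $I_1,\dots,I_r$. This is a probability measure on $[1-L_r-ra,\;1-L_r]$.
\item One process with intensity $\theta\Lambda$ on $(0,a]\times G$, with total mass and label sum $(X',Y')$. With probability at least $e^{-1}$, it has no labels outside $H$. Apply \eqref{eq:crude} to the jumps with labels in $H$, divided by $a$. Since $2R\leq m$, we obtain
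\begin{equation}
\label{eq:last:fill}
\PP(X'\in dt,\,Y'\in H)\geq e^{-1}a^{-1}m^{-2KR}\,dt\qquad\text{on }[6a,2Ra]\;.
\end{equation}
\item A remainder with intensity at most $\Lambda$ on $(0,a]\times G$, with total mass and label sum $(X'',Y'')$. Here, $\EE[X'']\leq a$ and $\PP(Y''\notin H)\leq\beta$, so
\begin{equation}
\label{eq:remainder}
\PP(X''\leq2a,\,Y''\in H)\geq\tfrac12-\beta\geq\tfrac14\;.
\end{equation}
\end{enumerate}
If $Y'$ and $Y''$ lie in $H$, then \eqref{eq:overlap} applies to $z=-Y'-Y''$. Moreover, if $t\in[1-a,1]$, if $y$ is in the support of $\omega$, and if $X''\leq2a$, then \eqref{eq:final:scale} shows
\[
t-y-X''\in[L_r-3a,\;L_r+ra]\subset[6a,2Ra]\;.
\]
Combining \eqref{eq:overlap}, \eqref{eq:last:fill} and \eqref{eq:remainder} therefore yields
\[
a\,\PP(T_a\in dt,\,Z_a=0)\geq\frac{1}{4e}\,w^R\,m^{-2KR}\,dt\qquad\text{on }[1-a,1]\;.
\]
By Lemma \ref{lem:scale}, the coefficient on the right is a lower bound on $\sigma_t(0)$ for almost every $t\in[1-a,1]$. By continuity, it is also a lower bound on $\sigma_1(0)$. Finally, $NR=m+O(N\lambda)$, and both $N\lambda^2$ and $\lambda R$ are $o(m)$. Hence,
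\[
\sigma_1(0)\geq\frac{1}{4e}\,w^R\,m^{-2KR}=\Bigl(\frac{C-o(1)}{m\log m}\Bigr)^m\;,
\]
uniformly in the group and the labelling.
\end{proof}

\end{document}
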